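\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\inc}{inc}

\title{A Short Proof that Feedback Arc Set with Triangle Inequality\\ is a Vertex Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrolilli showed that, when the weights obey the triangle inequality, the precedence constrained Minimum Feedback Arc Set problem is described exactly by covering constraints with at most three variables each. We give a short proof of this theorem. A covering solution is repaired in one round per vertex: shift it by a vertex potential, truncate it to $[0,1]$, and shift it back. The same argument handles integral and fractional solutions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
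\section{Introduction}

An instance of the constrained \textsc{Minimum Feedback Arc Set} problem (\textsc{MinFAS}) is a poset $\mathbf P=(V,\preceq)$ on $n$ vertices with a weight $w_{ij}\ge0$ on every ordered pair. A linear extension of $\mathbf P$ pays $w_{ij}$ whenever it places $i$ before $j$, and a cheapest linear extension is sought. The weights are \emph{hemimetric} if, in addition, $w_{ii}=0$ and $w_{ik}\le w_{ij}+w_{jk}$ for all $i,j,k$.

For general weights the problem is NP-hard~\cite{Karp}. It can be approximated within $O(\log n\log\log n)$ \cite{Seymour,ENSS}, but within no constant under the Unique Games Conjecture~\cite{GMR}. Hemimetric weights, which arise in rank aggregation, are more tractable. For them, pivoting algorithms achieve constant ratios, both without precedence constraints~\cite{ACN,Ailon} and with them~\cite{ZW}.

Some classes of weights also turn \textsc{MinFAS} into a vertex cover problem. Correa and Schulz~\cite{CS} and Amb\"uhl and Mastrolilli~\cite{AM} established this for the product weights of single machine scheduling. Mastrolilli~\cite{M} then did so for hemimetric weights, with hyperedges of size two and three. His theorem is the subject of this note.

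\paragraph{New Results.}
Write $w\cdot\delta=\sum_{i\ne j}w_{ij}\delta_{ij}$. If $\delta_{ij}$ indicates that $i$ comes before $j$, the problem reads
\begin{subequations}\label{FAS}
\begin{align}
\text{[FAS]}\qquad \min\quad & w\cdot\delta\\
\text{s.t.}\quad & \delta_{ij}+\delta_{ji}=1, && i,j\text{ distinct},\label{eq}\\
& \delta_{ij}+\delta_{jk}+\delta_{ki}\ge1, && i,j,k\text{ distinct},\label{tri}\\
& \delta_{ij}=1, && i\prec j,\label{prec}\\
& \delta_{ij}\in\{0,1\}, && i,j\text{ distinct}.
\end{align}
\end{subequations}
The covering relaxation of~\cite{M} has a variable for each member of $\inc(\mathbf P)$, the set of ordered incomparable pairs:
\begin{subequations}\label{VC}
\begin{align}
\min\quad & w\cdot\delta\\
\text{s.t.}\quad & \delta_{x_1y_1}+\delta_{x_2y_2}\ge1, && x_2\preceq y_1,\ x_1\preceq y_2,\label{vc2}\\
& \delta_{x_1y_1}+\delta_{x_2y_2}+\delta_{x_3y_3}\ge1, && x_2\preceq y_1,\ x_3\preceq y_2,\ x_1\preceq y_3,\label{vc3}\\
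& \delta_{xy}\in\{0,1\}, && (x,y)\in\inc(\mathbf P).
\end{align}
\end{subequations}
The other entries of $\delta$ are the constants dictated by the poset: $\delta_{xy}=1$ if $x\prec y$, and $\delta_{xy}=0$ if $y\preceq x$. We need \eqref{vc2} and \eqref{vc3} only when all their pairs are incomparable. In a \emph{fractional} solution of either program, $\{0,1\}$ is replaced by $[0,1]$.

\begin{theorem}[Mastrolilli~\cite{M}]\label{main}
Let $w$ be hemimetric. From any integral (respectively, fractional) solution $\delta$ of~\eqref{VC} one can compute in polynomial time an integral (respectively, fractional) solution $d$ of~\eqref{FAS} with $w\cdot d\le w\cdot\delta$.
\end{theorem}

The proof in~\cite{M} treats integral solutions, and the fractional case is stated there with its proof omitted.\footnote{All comparisons refer to the arXiv text of~\cite{M}; we have not examined its later published versions.} It passes to a minimal solution, proves two structural lemmas about such solutions, and then drops and reverses certain sets of arcs, $O(n^2)$ times. Its hardest part is a case analysis showing that each step keeps the solution feasible.

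We replace the repair step by the single formula~\eqref{pivot}. Feasibility is then immediate, because potentials cancel around cycles and truncation is subadditive. Minimal solutions, the lemmas about them and the case analysis are no longer needed. The formula applies to fractional solutions as it stands, and $n$ steps suffice. No outside result is used.

Several ingredients have earlier sources. The final averaging, over two moves per vertex and with two triangle inequalities per triple, is Mastrolilli's. Our defects $t_{ijk}$ are a real-valued version of his ``basic triples''. On $0/1$ solutions our step splits the vertices along a neighbourhood of a pivot, in the spirit of~\cite{ACN,ZW}. It is essentially the split by which Chudnovsky, Seymour and Sullivan~\cite{CSS}, also averaging over the pivot, proved that a digraph with no cycle of length at most three has a feedback arc set no larger than its number of nonadjacent pairs. Shifting by a potential is the familiar reweighting of shortest path algorithms~\cite{Johnson}. What we add is the combination of shift and truncation, and its analysis.

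Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:future} two remarks on the method.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We first express the precedence constraints as a monotonicity condition (Lemma~\ref{lem:start}). We then define two pivots at each vertex $v$. Either one enforces~\eqref{eq} on all pairs containing $v$ and undoes no earlier progress (Lemma~\ref{lem:pivot}). Finally, some pivot at an unused vertex does not raise the cost (Lemma~\ref{lem:cost}).

A \emph{cover} is a matrix $d\in[0,1]^{V\times V}$ with zero diagonal such that
\begin{equation}\label{cover}
d_{ij}+d_{ji}\ge1\qquad\text{and}\qquad d_{ij}+d_{jk}+d_{ki}\ge1
\end{equation}
whenever the indices are distinct. It is \emph{monotone} if
\begin{equation}\label{mono}
d_{qp}=0,\qquad d_{qu}\le d_{pu},\qquad d_{up}\le d_{uq}\qquad\text{for all $p\preceq q$ and all $u\in V$.}
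\end{equation}

\begin{lemma}\label{lem:start}
If $\delta$ is a (fractional) solution of~\eqref{VC}, then $d_{ij}=\min\{\delta_{xy}: x\preceq i,\ j\preceq y\}$ defines a monotone cover with $d\le\delta$.
\end{lemma}

\begin{proof}
The definition gives $0\le d\le\delta$ and~\eqref{mono}. For~\eqref{cover}, take distinct vertices $i_1,\dots,i_c$ with $c\in\{2,3\}$, indexed cyclically, and let $(x_r,y_r)$ attain the minimum defining $d_{i_ri_{r+1}}$. Then $x_{r+1}\preceq i_{r+1}\preceq y_r$, and we must show that $\sum_r\delta_{x_ry_r}\ge1$.

Discard the pairs with $y_r\preceq x_r$. Each of them has $i_{r+1}\prec i_r$, so some pair remains. By transitivity, the remaining pairs, renumbered, still satisfy $x_{r+1}\preceq y_r$ cyclically. If one of them has $x_r\prec y_r$, as must happen when only one remains, it contributes $1$. Otherwise they are two or three incomparable pairs, and \eqref{vc2} or \eqref{vc3} applies.
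\end{proof}

Write $x^+=\max\{x,0\}$. Given a cover $d$, call a pair of distinct vertices $i,j$ \emph{good} if $d_{ij}+d_{ji}=1$. Call a triple $(i,j,k)$ \emph{good} if $d_{ik}\le d_{ij}+d_{jk}$, that is, if its \emph{defect}
\[
t_{ijk}=(d_{ik}-d_{ij}-d_{jk})^+
\]
is zero. A triple with a repeated vertex is always good.

Let $\varphi(x)=\min\{x^+,1\}$ be truncation to $[0,1]$. This function is nondecreasing, and for all real $x,y$,
\begin{equation}\label{phi}
\varphi(x+y)\le\varphi(x)+\varphi(y),\qquad \varphi(x)+\varphi(1-x)=1.
\end{equation}
A \emph{pivot} of $d$ at a vertex $v$ is the matrix $d'$ given by
\begin{equation}\label{pivot}
d'_{ij}=\varphi(d_{ij}-a_i+a_j)+a_i-a_j,
\end{equation}
where either $a_i=d_{iv}$ for all $i$, or $a_i=-d_{vi}$ for all $i$. We denote these two pivots by $d^{v-}$ and $d^{v+}$, respectively. Transposing all matrices and reversing $\preceq$ interchanges them. For example, if $d$ is integral, then $d^{v-}$ puts the vertices with $d_{iv}=1$ before those with $d_{iv}=0$ and changes nothing within either group.

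\begin{lemma}\label{lem:pivot}
Let $d'$ be a pivot at $v$ of a monotone cover $d$. Then:
\begin{enumerate}
\item[(a)] every pair or triple that is good in $d$ is good in $d'$;
\item[(b)] $d'$ is a monotone cover;
\item[(c)] every pair or triple containing $v$ is good in $d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $a_i=d_{iv}$. Consider any one relation of the form
\[
d_{ij}+d_{ji}\ge1,\qquad d_{ij}+d_{jk}+d_{ki}\ge1,\qquad d_{ij}+d_{ji}=1,\qquad\text{or}\qquad d_{ij}+d_{jk}\ge d_{ik}.
\]
It is unaffected by the two shifts in~\eqref{pivot}, since the terms in $a$ cancel. It survives truncation, by~\eqref{phi} and because $\varphi$ is nondecreasing with $\varphi(1)=1$. So if it holds for $d$, it holds for $d'$. This proves (a), and also~\eqref{cover} for $d'$.

For (b), note that $d'_{ii}=0$ and that $d'_{ij}$ is the point of the interval $[a_i-a_j,\,a_i-a_j+1]$ nearest to $d_{ij}$. This interval meets $[0,1]$, so $d'_{ij}\in[0,1]$. If $p\preceq q$, then $-1\le a_q-a_p\le0$ by~\eqref{mono}, so $d'_{qp}=d_{qp}=0$. With this entry zero, the two inequalities in~\eqref{mono} say that $(q,p,u)$ and $(u,q,p)$ are good, and they persist by (a).

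For (c), it suffices to check the relations for $e_{ij}=\varphi(d_{ij}-a_i+a_j)$, before shifting back. For $i\ne v$ we have $e_{iv}=\varphi(0)=0$ and $e_{vi}=\varphi(d_{vi}+d_{iv})=1$. Hence $e_{iv}+e_{vi}=1$. Moreover, $e_{ik}\le e_{ij}+e_{jk}$ holds for distinct $i,j,k$ that include $v$, because either the left side is $0$ or a term on the right is $1$.
\end{proof}

The transformation starts with the cover $d$ of Lemma~\ref{lem:start}, which costs at most $w\cdot\delta$, and with $U=V$. It then repeats the following round until $U$ is empty.
\begin{quote}
Replace $d$ by a cheapest one of the pivots $d^{v-},d^{v+}$ with $v\in U$, and delete the chosen vertex $v$ from $U$.
\end{quote}
By Lemma~\ref{lem:pivot}, $d$ remains a monotone cover in which every pair or triple with a vertex outside $U$ is good. After $n$ rounds all pairs are good, which is~\eqref{eq}. Constraint~\eqref{tri} is part of~\eqref{cover}, and \eqref{prec} follows from \eqref{eq} and \eqref{mono}.

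If the entries of $\delta$ are multiples of $1/N$ for a positive integer $N$, then by~\eqref{pivot} so are those of every $d$. Thus the numbers do not grow in size, and integral input ($N=1$) gives integral output. The whole computation takes $O(n^4)$ arithmetic operations and comparisons. Theorem~\ref{main} now follows from the next lemma, by which no round raises the cost.

\begin{lemma}\label{lem:cost}
Let $w$ be hemimetric, let $d$ be a cover, and let $U\subseteq V$ be such that $t_{ijk}=0$ unless $i,j,k\in U$. Then
\[
\sum_{v\in U}\bigl(w\cdot d^{v-}+w\cdot d^{v+}-2\,w\cdot d\bigr)\le0.
\]
\end{lemma}

\begin{proof}
We bound the change in each entry by defects, and then add up.

\paragraph{The Change in One Entry.}
Fix $i,j,v$ and put $G=d_{ij}-d_{iv}+d_{jv}-1$. Since $\varphi(x)-x=(-x)^+-(x-1)^+$, formula~\eqref{pivot} gives
\[
d^{v-}_{ij}-d_{ij}=t_{ijv}-G^+.
\]
We claim that $G^+\ge t_{jiv}+t_{ivj}$. We may assume that $i,j,v$ are distinct, as otherwise both defects vanish. Put $A=d_{jv}-d_{ji}-d_{iv}$ and $B=d_{ij}-d_{iv}-d_{vj}$. The three numbers
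\[
G-A=d_{ij}+d_{ji}-1,\qquad G-B=d_{jv}+d_{vj}-1,\qquad G-A-B=d_{ji}+d_{iv}+d_{vj}-1
\]
are nonnegative by~\eqref{cover}. Hence $G^+\ge\max\{0,A,B,A+B\}=A^++B^+=t_{jiv}+t_{ivj}$, as claimed. This proves the first of the two bounds
\begin{align}
d^{v-}_{ij}-d_{ij}&\le t_{ijv}-t_{jiv}-t_{ivj},\label{minus}\\
d^{v+}_{ij}-d_{ij}&\le t_{vij}-t_{vji}-t_{ivj}.\label{plus}
\end{align}
The second is the first applied to entry $(j,i)$ of the transpose of $d$, since transposition turns $t_{ijk}$ into $t_{kji}$.

\paragraph{The Sum.}
Multiply \eqref{minus} and \eqref{plus} by $w_{ij}\ge0$ and add them over all $i,j\in V$ and $v\in U$. The right sides vanish for $v\notin U$, so on the right we may let $v$ range over all of $V$. Collecting the coefficient of each defect, we find that the sum in the lemma is at most
\[
\sum_{i,j,k\in V}t_{ijk}\Bigl[(w_{ij}-w_{ik}-w_{kj})+(w_{jk}-w_{ji}-w_{ik})\Bigr].
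\]
Both expressions in parentheses are nonpositive by the triangle inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}\label{sec:future}

Lemma~\ref{lem:cost} bounds the average cost of the $2|U|$ available pivots, so each round may instead choose one of them uniformly at random. The $n$ rounds then take $O(n^3)$ operations and never read the weights. The output has expected cost at most $w\cdot\delta$ for every hemimetric $w$. Can the deterministic rounds be made equally fast?

Mastrolilli~\cite{M} conjectured that covering constraints of bounded size still suffice when the weights satisfy only $k$-gonal inequalities. We do not address this conjecture. However, the proofs of Lemmas~\ref{lem:start} and~\ref{lem:pivot} do not involve the weights, and they apply to cycles of any length. To use pivots in that setting, one would need a substitute for Lemma~\ref{lem:cost} that exploits the longer constraints.

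\end{document}
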